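\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\GeV}{\mbox{GeV}}
\newcommand{\DR}{\overline{DR}}
\newcommand{\MC}{M_{H_C}}
\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}

\title{Nucleon Decay and the Color-Triplet Higgs Mass\\
to All Orders in the Minimal Supersymmetric\\ $SU(5)$ Grand Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the constraint which gauge coupling unification imposes on the
dimension-five nucleon-decay operators of the minimal supersymmetric $SU(5)$
model, in a form valid to all orders of perturbation theory and for an arbitrary
K\"ahler potential. It is a sum rule between two flavor invariants of these
operators and the low-energy gauge and Yukawa couplings, and it contains no
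superheavy mass or coupling. We also obtain the complete two-loop GUT-scale
matching of the three gauge couplings in the $\DR$ scheme, which has been missing
from the three-loop determination of the color-triplet Higgs mass $\MC$. It
removes an unphysical drift of $\MC$ of about 15\% per decade of the matching
scale. The Higgs-sector couplings can shift $\MC$ at this order, but they cancel
in the decay amplitude. For $10^{-2}\leq\MC/M_{GUT}\leq1$, the new terms change
the logarithm of the overall strength of the operators by less than 0.14, even if
the $X$ boson lies at the gravitational scale.
\end{abstract}

\section{Introduction}

Nucleon decay is the most direct test of supersymmetric (SUSY) grand
unification. In the minimal SUSY $SU(5)$ model (MSGUT) \cite{DGS}, the leading
amplitude comes from dimension-five operators \cite{SYW}, and is inversely
proportional to the mass $\MC$ of the color-triplet Higgs multiplet. Hisano,
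Murayama, and Yanagida \cite{HMY} showed that this mass can be inferred from the
gauge couplings. The one-loop threshold corrections at the GUT scale identify it
with
\begin{equation}
M^{(1)}(\mu)\equiv\mu\exp\left[\frac{5\pi}{6}
 \left(3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}\right)(\mu)\right],
\label{M1}
\end{equation}
where $\alpha_a$ are the couplings of the minimal SUSY standard model (MSSM) at
a scale $\mu$ near the superheavy masses. With two-loop running, they found
$2\times10^{13}~\GeV\leq\MC\leq2\times10^{17}~\GeV$.

Later work has sharpened the input to Eq.~(\ref{M1}). For TeV-scale
superpartners, Murayama and Pierce \cite{MP} narrowed the range to
$(0.35\mbox{--}3.6)\times10^{15}~\GeV$, while nucleon decay, including the
right-handed operator \cite{GN}, required $\MC\geq7.6\times10^{16}~\GeV$. The
conflict is relieved by heavy superpartners \cite{HKN} or by Planck-suppressed
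operators \cite{BPS,EEHNO}. The highest-order determination known to us is that
of Martens, Mihaila, Salomon, and Steinhauser \cite{MMSS}, with three-loop
running. They still had to use Eq.~(\ref{M1}), and they named the two-loop
GUT-scale matching as the most important missing ingredient. Such a matching has
been computed for a restricted class of non-SUSY models \cite{Martens}. To our
knowledge it has not been given for the MSGUT, and the recent analysis of
Ref.~\cite{EEHNO} uses the one-loop conditions.

Our aim is to go beyond Eq.~(\ref{M1}) itself. We obtain three results.
The first is the complete two-loop matching, Eqs.~(\ref{twoloop})--(\ref{R3}).
The second is an all-order formula, Eq.~(\ref{Meffexact}), for the mass which
actually suppresses nucleon decay. The third is the sum rule
Eq.~(\ref{sumrule}), from which every superheavy parameter and every
wave-function factor has been eliminated. The last two hold for any K\"ahler
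potential.

The method rests on earlier work. Holomorphy was applied to unification in
Refs.~\cite{Shifman,AGR}. The closest analysis is that of Donkin and Hebecker
\cite{DH}, who wrote the MSGUT thresholds in terms of holomorphic masses. They
worked to the accuracy of two-loop running, and did not treat the conversion to
$\DR$ or the dimension-five operators. The idea that one-loop wave functions
determine a two-loop gauge threshold was used for gauge mediation in
Ref.~\cite{AGLR}. The one-loop wave functions at the GUT scale were first
computed by Wright \cite{Wright}. Rystsov and Stepanyantz \cite{RS} built
all-order invariants from the renormalizable couplings of the MSSM, and our sum
rule is a relative of these. That unification and nucleon decay probe the same
effective triplet mass is known at one loop in models with several Higgs
multiplets \cite{BB}.

The plan of the paper is the following. Sect.~2 fixes the conventions and states
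the published results which we use. Sect.~3 gives the exact form of the
dimension-five operators. In Sect.~4 we derive the matching conditions, first to
all orders and then explicitly at two loops. Sect.~5 contains the sum rule and
the consequences for nucleon decay. Planck-suppressed operators are included in
Sect.~6, and we conclude in Sect.~7. Appendix A constructs the flavor invariants,
Appendix B computes the renormalization factors, and Appendix C presents three
checks.

\section{Minimal SUSY $SU(5)$ GUT}

We normalize the superpotential as in Ref.~\cite{HMY},
\begin{align}
W={}&\frac f3\Tr\Sigma^3+\frac12fV\,\Tr\Sigma^2
 +\lambda\overline H(\Sigma+3V)H\nonumber\\
&+\frac{h^{ij}}4\varepsilon_{\alpha\beta\gamma\delta\epsilon}
 \psi_i^{\alpha\beta}\psi_j^{\gamma\delta}H^\epsilon
 +\sqrt2\,\bar h^{ij}\psi_i^{\alpha\beta}\phi_{j\alpha}\overline H_\beta ,
\label{W}
\end{align}
with $\Sigma=\Sigma^aT^a$, $\Tr T^aT^b=\delta^{ab}/2$, and $R$ parity assumed.
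The matter multiplets are $\psi_i\ni Q_i,U_i,E_i$ and $\phi_i\ni D_i,L_i$, and
the light doublets are $H_u\subset H$ and $H_d\subset\overline H$. In the vacuum
$\langle\Sigma\rangle=V\,{\rm diag}(2,2,2,-3,-3)$, the masses of the triplet, of
the octet and weak triplet in $\Sigma$, and of the $X,Y$ bosons are
\begin{equation}
\MC=5|\lambda V|,\qquad M_\Sigma=\tfrac52|fV|,\qquad M_V=5\sqrt2\,g_5|V|.
\label{masses}
\end{equation}
The singlet in $\Sigma$ has mass $M_\Sigma/5$. All these are running $\DR$
parameters at the scale $\mu$, which lies above the SUSY-breaking scale. We write
\begin{gather}
M_{GUT}=(M_V^2M_\Sigma)^{1/3},\qquad
t_u=\Tr h^\dagger h,\qquad t_d=\Tr\bar h^\dagger\bar h,\nonumber\\
\ell_C=\ln\frac{\mu^2}{\MC^2},\qquad
\ell_\Sigma=\ln\frac{\mu^2}{M_\Sigma^2},\qquad
\ell_V=\ln\frac{\mu^2}{M_V^2}.
\end{gather}

We use three published properties of SUSY gauge theories. In this paper
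``exact'' means valid to all orders of perturbation theory.

\medskip\noindent
(i) {\it The superpotential is not renormalized} \cite{NR}. There is a basis in
which its parameters, denoted by hats, are independent of $\mu$, while the
kinetic terms carry flavor matrices $Z_i(\mu)$. When heavy fields are integrated
out, the superpotential is given by the tree diagrams, and the loops go into the
K\"ahler potential of the light fields. We define $\cZ_i=\det Z_i$ and
$\gamma_i=-\frac12\,d\ln Z_i/d\ln\mu$.

\medskip\noindent
(ii) {\it The holomorphic gauge coupling $\hat g_a$ is corrected only at one
loop}, in its running and at thresholds \cite{SV,KL,AHM}. It depends
holomorphically on the hatted parameters, and does not depend on the parameters
of the K\"ahler potential.

\medskip\noindent
(iii) {\it The holomorphic and canonical couplings are related by the rescaling
anomalies} \cite{SV,KL,AHM}. Up to a numerical constant,
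\begin{equation}
F_a\equiv{\rm Re}\frac{8\pi^2}{\hat g_a^2}
=\frac{8\pi^2}{g_a^2}+C_a\ln g_a^2+\sum_iT_a^i\ln\cZ_i+\Delta_a .
\label{anomaly}
\end{equation}
Here $C_a$ is the adjoint Casimir, $(C_1,C_2,C_3,C_5)=(0,2,3,5)$, and $T_a^i$ is
the index of the multiplet $i$ (Table~\ref{tab}). The term $\Delta_a$ is a power
series, without a constant term, in the dimensionless couplings of the theory at
hand. It expresses the difference between the chosen scheme and that of the NSVZ
$\beta$ function \cite{NSVZ}. For $\DR$, the redefinition of Jack, Jones, and
North (Eq.~(2.24) of Ref.~\cite{JJN}; for the MSSM see Ref.~\cite{FJJ}) gives
its first term,
\begin{equation}
\Delta_a=\frac{\kappa_a}{32\pi^2}+\cdots,\qquad
\kappa_a=16\pi^2\sum_iT_a^i\,\Tr\gamma_i^{(1)}-C_ab_ag_a^2 .
\label{Delta}
\end{equation}
The $b_a$ are the one-loop coefficients, $(b_1,b_2,b_3,b_5)=(33/5,1,-3,-3)$, and
$-2\kappa_ag_a^3/(16\pi^2)^2$ is the two-loop $\beta$ function.

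\medskip
Eq.~(\ref{Delta}) is fixed by requiring that $F_a$ run at one loop only, and it
has no residual freedom. Indeed, two solutions would differ by a linear
combination of squared gauge and Yukawa couplings whose one-loop derivative
vanishes identically. Switch on one coupling at a time. No $b_a$ vanishes, and
each Yukawa coupling contributes positively to its own running. Hence every
coefficient in the combination is zero.

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc}
&$Q$&$U$&$D$&$L$&$E$&$H_u,H_d$\\ \hline
$T_1$&$1/10$&$4/5$&$1/5$&$3/10$&$3/5$&$3/10$\\
$T_2$&$3/2$&0&0&$1/2$&0&$1/2$\\
$T_3$&1&$1/2$&$1/2$&0&0&0\\
$\frac53(3T_2-2T_3-T_1)$&4&$-3$&$-2$&2&$-1$&2\\
$c$&$3/2$&2&1&$3/2$&3&$3/2$
\end{tabular}
\caption{Group factors of the light multiplets. The last row is the $SU(5)$
Casimir minus the sum of the three standard-model Casimirs.}
\label{tab}
\end{table}

\section{Dimension-Five Operators}

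The exchange of the triplet gives
\begin{equation}
W_5=\tfrac12C_L^{ijkl}(Q_iQ_j)(Q_kL_l)+C_R^{ijkl}(U_iE_j)(U_kD_l),
\end{equation}
with the contractions of Ref.~\cite{HMY}. With $R$ parity, no K\"ahler term of
the same dimension violates baryon number. By property (i), the holomorphic
coefficients are exactly
\begin{equation}
\hat C_L^{ijkl}=\hat C_R^{ijkl}=\hat h^{ij}\hat{\bar h}{}^{kl}/\hat M_C,
\qquad \hat M_C=5|\hat\lambda\hat V|,
\label{Chat}
\end{equation}
apart from an irrelevant common phase.

Let $Z_i(\mu)$ be the kinetic matrices in the MSSM, including all corrections
from above $\mu$, and let $N_i=Z_i^{-1/2}$. The canonical Yukawa couplings are
\begin{equation}
y_u=\frac{N_Q^T\hat hN_U}{\sqrt{Z_{H_u}}},\qquad
y_d=\frac{N_Q^T\hat{\bar h}N_D}{\sqrt{Z_{H_d}}},\qquad
y_e=\frac{N_E^T\hat{\bar h}N_L}{\sqrt{Z_{H_d}}}.
\label{yuk}
\end{equation}
We define
\begin{equation}
r_U=N_Q^{-1}N_U,\quad r_E=N_Q^{-1}N_E,\quad r_L=N_D^{-1}N_L,\quad
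\Meff=\frac{\hat M_C}{\sqrt{Z_{H_u}Z_{H_d}}}.
\label{rdef}
\end{equation}
Rescaling the four fields in each operator, and using $\hat h^T=\hat h$, we find
\begin{equation}
C_L^{ijkl}=\frac{(y_ur_U^{-1})^{ij}(y_dr_L)^{kl}}{\Meff},\qquad
C_R^{ijkl}=\frac{(y_u^Tr_E)^{ij}(r_U^Ty_d)^{kl}}{\Meff}.
\label{Cexact}
\end{equation}
The matrices $r$ measure the breaking of $SU(5)$ in the matter kinetic terms, and
equal unity in its absence. The mass which governs nucleon decay is $\Meff$. It
involves the wave functions of the {\it doublets}, and so differs from $\MC$.

We will also need one flavor invariant of each operator. Appendix A constructs a
cubic polynomial $I_L$ in $C_L$, and a polynomial $I_R^2$ of degree six in
$C_R$. Their values in the MSGUT are
\begin{equation}
|I_L|=\frac{|\det\hat h\det\hat{\bar h}|}{\hat M_C^3\,\cZ_Q^{3/2}\cZ_L^{1/2}},
\qquad
|I_R|=\frac{|\det\hat h\det\hat{\bar h}|}{\hat M_C^3\,\cZ_U\cZ_D^{1/2}\cZ_E^{1/2}}.
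\label{Ivalues}
\end{equation}

\section{Constraints on the GUT-scale Mass Spectrum}

We first obtain the matching to all orders. The one-loop $\DR$ condition is
$8\pi^2/g_a^2=8\pi^2/g_5^2+L_a$, where \cite{HMY}
\begin{equation}
L_1=\tfrac15\ell_C-5\ell_V,\qquad
L_2=\ell_\Sigma-3\ell_V,\qquad
L_3=\tfrac12\ell_C+\tfrac32\ell_\Sigma-2\ell_V .
\label{La}
\end{equation}
Let $\hat L_a$ be the same expressions with the masses replaced by $\hat M_C$,
$\hat M_\Sigma=\frac52|\hat f\hat V|$, and $\hat M_V=5\sqrt2|\hat V|$. The
running masses are
\begin{equation}
\MC=\hat M_C(Z_HZ_{\overline H})^{-1/2},\qquad
M_\Sigma=\hat M_\Sigma Z_\Sigma^{-1},\qquad
M_V=g_5Z_\Sigma^{1/2}\hat M_V ,
\end{equation}
in terms of the wave functions of the unified theory. Therefore
\begin{equation}
L_a-\hat L_a=(5-C_a)\ln g_5^2+5\ln Z_\Sigma+T_a^{C}\ln(Z_HZ_{\overline H}),
\label{LLhat}
\end{equation}
where $T_a^C=(1/5,0,1/2)$ is the index of the triplet. These are precisely the
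terms which the heavy fields contribute to $F_5$ in Eq.~(\ref{anomaly}). At weak
coupling the one-loop condition thus reads
\begin{equation}
F_a(\mu)=F_5(\mu)+\hat L_a .
\label{holo}
\end{equation}
This comparison also fixes the numerical constants in Eq.~(\ref{anomaly}). By
property (ii), Eq.~(\ref{holo}) has no further correction, and it holds for any
K\"ahler potential. It is the holomorphic matching condition of Ref.~\cite{DH}.

For the renormalizable model we can return to $\DR$ parameters on both sides.
Let $z_i$ be the logarithm of the kinetic matrix of a light field in the MSSM, in
the basis where its parent $SU(5)$ multiplet is canonical at the same $\mu$.
Eqs.~(\ref{anomaly}), (\ref{LLhat}), and (\ref{holo}) give
\begin{equation}
\frac{8\pi^2}{g_a^2}=\frac{8\pi^2}{g_5^2}+L_a-C_a\ln\frac{g_a^2}{g_5^2}
-\sum_{i\ \rm light}T_a^i\,\Tr z_i+\Delta_5-\Delta_a .
\label{exactmatch}
\end{equation}
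The two-loop matching therefore requires only one-loop quantities. We write it as
\begin{equation}
\frac{8\pi^2}{g_a^2}=\frac{8\pi^2}{g_5^2}+L_a+\frac{R_a}{16\pi^2},\qquad
R_a=2C_ag_5^2L_a-S_a+\frac{\kappa_5-\kappa_a}2 ,
\label{twoloop}
\end{equation}
with $S_a=16\pi^2\sum_iT_a^i\,\Tr z_i$. The $S_a$ and $\kappa$'s are computed in
Appendix B. Inserting them, we obtain
\begin{align}
R_1={}&g_5^2\left(27\ell_V-\tfrac{124}{25}\right)
 -t_u\left(\tfrac{11}{10}+\tfrac{14}5\ell_C\right)
 -t_d\left(\tfrac{11}{10}+3\ell_C\right)-\tfrac35|\lambda|^2B_H+R_0,
\label{R1}\\
R_2={}&g_5^2\left(9\ell_V+4\ell_\Sigma-6\right)
 -(t_u+t_d)\left(\tfrac32+3\ell_C\right)-|\lambda|^2B_H+R_0,
\label{R2}\\
R_3={}&g_5^2\left(6\ell_V+9\ell_\Sigma+3\ell_C-\tfrac{77}5\right)
 -t_u\left(\tfrac12+\tfrac52\ell_C\right)
 -t_d\left(\tfrac12+3\ell_C\right)+R_0,
\label{R3}
\end{align}
where
\begin{equation}
R_0=\tfrac{49}{20}|\lambda|^2+\tfrac{21}{16}|f|^2,\qquad
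B_H=\tfrac{12}5+\tfrac32\ell_C+\tfrac9{10}\ell_\Sigma+\tfrac3{10}\ln5 .
\label{BH}
\end{equation}
These formulae hold for arbitrary Yukawa matrices and arbitrary ratios of the
heavy masses.

Two combinations are free of $1/g_5^2$. The combination $3R_2-2R_3-R_1$ gives the
triplet mass,
\begin{equation}
\ln\frac{\MC}{M^{(1)}}=\frac1{16\pi^2}\Big[
g_5^2\left(\tfrac52(\ell_C+\ell_\Sigma+2\ell_V)-\tfrac{37}5\right)
+t_u\left(1+\tfrac12\ell_C\right)+t_d+|\lambda|^2B_H\Big],
\label{MC2}
\end{equation}
and $5R_1-3R_2-2R_3$ gives the GUT scale,
\begin{equation}
\ln\frac{M_{GUT}}\mu=\frac\pi{18}
 \left(5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}\right)
-\frac{g_5^2}{16\pi^2}
 \left(\tfrac23+\tfrac83\ell_V-\tfrac56\ell_\Sigma-\tfrac16\ell_C\right).
\label{MG2}
\end{equation}
All Yukawa couplings cancel in Eq.~(\ref{MG2}). The gauge term of
Eq.~(\ref{MC2}) depends on $M_V$ and $M_\Sigma$ only through $M_{GUT}$, which is
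itself fixed by Eq.~(\ref{MG2}).

Let us see what is gained. The derivative of Eq.~(\ref{MC2}) is
\begin{equation}
\frac{d}{d\ln\mu}\ln\frac{\MC}{M^{(1)}}
=\frac{20g_5^2+t_u+\frac{24}5|\lambda|^2}{16\pi^2}.
\end{equation}
For $g_5^2=0.5$, $t_u=0.3$, and small $\lambda$, this is $0.065$. With one-loop
matching, $\ln\MC$ therefore drifts by $0.15$ per decade of $\mu$ in addition to
its true running, and the logarithm of the lifetime drifts twice as fast. For
comparison, an error of $0.0009$ on $\alpha_3(m_Z)$ changes $\ln\MC$ by about
$(5\pi/3)\,\delta\alpha_3/\alpha_3^2=0.34$. Eq.~(\ref{MC2}) removes the drift at
this order.

As an example we take the benchmark of Ref.~\cite{MMSS}, with
$m_0=m_{1/2}=-A_0=1$~TeV and $\tan\beta=3$. At $\mu=10^{16}~\GeV$ and
$M_\Sigma=10^{15}~\GeV$, they found $M^{(1)}=1.7\times10^{15}~\GeV$ and
$M_V=4.6\times10^{16}~\GeV$. They also reported that their result for $\MC$
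varies by about $1.5\times10^{15}~\GeV$ with the matching scale. Here
$\ell_C=3.54$, $\ell_\Sigma=4.61$, and $\ell_V=-3.05$. With $g_5^2=0.5$ and
$t_d$ negligible, Eq.~(\ref{MC2}) gives
\begin{equation}
\ln\frac{\MC}{M^{(1)}}=\frac{2.77\,t_u-1.13}{16\pi^2},
\end{equation}
which is smaller than $0.005$ in magnitude for $0.2\leq t_u\leq0.5$. The two-loop
matching thus singles out $\MC(10^{16}~\GeV)=1.7\times10^{15}~\GeV$ from that
range of values.

The correction is not always so small. The largest triplet mass considered in
Ref.~\cite{HMY} requires $\MC\simeq2M_V$, so that $|\lambda|^2\simeq8g_5^2\simeq4$,
and $M_\Sigma\simeq10^{-2}\MC$. At $\mu=\MC$, the last term of Eq.~(\ref{MC2})
then contributes $0.28$. We show next that this term has no effect on nucleon
decay.

\section{Limits on Dimension-Five Operators}

We now allow an arbitrary K\"ahler potential, and take $\mu$ anywhere in the range
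where the MSSM applies. Eq.~(\ref{holo}) implies
\begin{equation}
3F_2-2F_3-F_1=\frac{12}5\ln\frac{\hat M_C}\mu .
\label{Fcomb}
\end{equation}
We define a mass scale from the MSSM couplings at $\mu$ alone,
\begin{equation}
\cM(\mu)\equiv M^{(1)}(\mu)\left(\frac{\alpha_2}{\alpha_3}\right)^{5/2}
e^{\epsilon},\qquad
\epsilon=\frac5{12}(3\Delta_2-2\Delta_3-\Delta_1).
\label{calM}
\end{equation}
With $\tau_x=\Tr y_x^\dagger y_x$, the first term of $\epsilon$ in the $\DR$
scheme is
\begin{equation}
16\pi^2\epsilon=\tfrac{29}{40}g_1^2-\tfrac{43}8g_2^2-\tfrac{11}4g_3^2
+\tfrac12\tau_u+\tfrac34\tau_d+\tfrac14\tau_e+\cdots .
\end{equation}
The higher terms are also independent of the unified theory. Inserting
Eq.~(\ref{anomaly}) into Eq.~(\ref{Fcomb}), and using the fourth row of
Table~\ref{tab}, we get
\begin{equation}
\hat M_C=\cM\,\zeta^{1/4},\qquad
\zeta=\frac{\cZ_Q^4\,\cZ_L^2\,Z_{H_u}^2Z_{H_d}^2}{\cZ_U^3\,\cZ_D^2\,\cZ_E}.
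\label{zeta}
\end{equation}
The Higgs factors enter $\zeta^{1/4}$ with just the power that occurs in $\Meff$.
Moreover, $|\det r_U|^2=\cZ_Q/\cZ_U$, $|\det r_E|^2=\cZ_Q/\cZ_E$, and
$|\det r_L|^2=\cZ_D/\cZ_L$. Hence
\begin{equation}
\Meff=\cM(\mu)\,\frac{|\det r_U|^{3/2}\,|\det r_E|^{1/2}}{|\det r_L|}.
\label{Meffexact}
\end{equation}

Eqs.~(\ref{Cexact}) and (\ref{Meffexact}) are the all-order replacement of
Eq.~(\ref{M1}). They show that, for given MSSM couplings, the operators depend on
the unified theory only through the three matrices $r$. A renormalization of the
Higgs multiplets drops out, however large it is. So does any $SU(5)$-symmetric
renormalization of the matter fields, apart from its action on the flavor basis.
Suppression of nucleon decay by the Higgs wave functions has been proposed in
$SO(10)$ \cite{AGK}. In the MSGUT such an effect is compensated by the change in
$\hat M_C$ which unification demands.

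The same conclusion holds in the presence of complete vector-like multiplets with
$SU(5)$-symmetric holomorphic masses, provided they do not mix with the light
families. Below their masses they shift the three $F_a$ equally, and so leave
Eq.~(\ref{Fcomb}) unchanged. Their Yukawa couplings to the doublets can raise
$\hat M_C$ by enhancing $Z_{H_u}Z_{H_d}$, which is the mechanism of
Ref.~\cite{DH}. They can raise $\Meff$ only through the matrices $r$.

The matrices $r$ can be eliminated as well. From Eq.~(\ref{yuk}),
\begin{equation}
|\det y_u|=\frac{|\det\hat h|}{(\cZ_Q\cZ_UZ_{H_u}^3)^{1/2}},\quad
|\det y_d|=\frac{|\det\hat{\bar h}|}{(\cZ_Q\cZ_DZ_{H_d}^3)^{1/2}},\quad
|\det y_e|=\frac{|\det\hat{\bar h}|}{(\cZ_L\cZ_EZ_{H_d}^3)^{1/2}}.
\end{equation}
Combine these with Eq.~(\ref{Ivalues}) in the product
$|I_L|^7|I_R|^{-11}|\det y_u|^4|\det y_d|^{-1}|\det y_e|^5$. The power of
$|\det\hat h|$ is $7-11+4=0$, that of $|\det\hat{\bar h}|$ is $7-11-1+5=0$, and
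that of $\hat M_C$ is $12$. The powers of the wave-function factors are
\begin{equation}
\begin{array}{lll}
\cZ_Q:\ -\frac{21}2-2+\frac12=-12,\quad&\cZ_U:\ 11-2=9,\quad&
\cZ_D:\ \frac{11}2+\frac12=6,\\[3pt]
\cZ_L:\ -\frac72-\frac52=-6,&\cZ_E:\ \frac{11}2-\frac52=3,\quad&
Z_{H_u},Z_{H_d}:\ -6 .
\end{array}
\end{equation}
The product is therefore $\hat M_C^{12}\zeta^{-3}$, and Eq.~(\ref{zeta}) gives
the sum rule
\begin{equation}
\frac{|I_L|^7}{|I_R|^{11}}\,\frac{|\det y_u|^4\,|\det y_e|^5}{|\det y_d|}
=\cM^{12}.
\label{sumrule}
\end{equation}
Every quantity here belongs to the low-energy theory at a single scale. The ratio
of the two sides is an exact renormalization-group invariant of the MSSM with
dimension-five operators, and the MSGUT sets it to unity. The derivation does not
assume $y_d=y_e$ at any scale, so it still applies if K\"ahler terms are what
correct the light-fermion mass relations. We stress that Eq.~(\ref{sumrule})
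fixes one combination of the two operators. To predict each of them one needs the
matrices $r$.

In the renormalizable model these follow from Appendix B. Near the GUT scale,
\begin{align}
32\pi^2\ln r_U&=g_5^2(1+\ell_V)+(h^\dagger h-\bar h^*\bar h^T)(1+\ell_C),
\nonumber\\
32\pi^2\ln r_E&=3g_5^2(1+\ell_V)-(h^\dagger h-\bar h^*\bar h^T)(1+\ell_C),
\label{rone}\\
32\pi^2\ln r_L&=g_5^2(1+\ell_V)-\bar h^\dagger\bar h\,(1+\ell_C).\nonumber
\end{align}
Eq.~(\ref{Meffexact}) then becomes, for
$\delta\equiv\ln(\Meff/M^{(1)})$,
\begin{equation}
\delta=\frac1{16\pi^2}\Big[
g_5^2\left(\tfrac52(\ell_C+\ell_\Sigma+2\ell_V)+3\ell_V-\tfrac{22}5\right)
+t_u\left(1+\tfrac12\ell_C\right)+t_d\Big].
\label{delta}
\end{equation}
The same result follows from Eq.~(\ref{MC2}) and $\ln\Meff=\ln\MC-z_{H_u}$. The
term $|\lambda|^2B_H$ has cancelled, as announced. Compared with the usual
expression $y_uy_d/M^{(1)}$, the coefficients acquire the overall factors
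\begin{equation}
C_L:\quad e^{-\delta},\qquad\qquad
C_R:\quad \exp\left[-\delta+\frac{g_5^2(1+\ell_V)}{8\pi^2}\right],
\label{factors}
\end{equation}
together with the flavor-dependent parts of Eq.~(\ref{rone}).

These corrections can be bounded uniformly over the heavy spectrum. We set
$\mu=M_{GUT}$, so that $\ell_\Sigma+2\ell_V=0$, and take
\begin{equation}
10^{-2}\leq\frac{\MC}{M_{GUT}}\leq1,\qquad
0.8\leq\frac{M_V}{M_{GUT}}\leq250,\qquad g_5^2\leq0.55,\qquad t_u,t_d\leq1 .
\end{equation}
The first range contains that of Ref.~\cite{MP}. The second extends from the
perturbativity limit $M_\Sigma<1.8M_V$ \cite{HMY} to the gravitational scale.
Then $0\leq\ell_C\leq9.3$ and $-11.1\leq\ell_V\leq0.5$. Since Eq.~(\ref{delta})
is linear in each variable, its extrema lie at the end points, and
\begin{equation}
-0.14<\delta<0.12 .
\label{bound}
\end{equation}
In the same way, the exponent for $C_R$ in Eq.~(\ref{factors}) is smaller than
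$0.11$ in magnitude. Each flavor-dependent part of $\ln r$ has norm at most
$10.3/32\pi^2<0.033$. The conflict found in Ref.~\cite{MP} is a factor of 20 in
the amplitude. At this order, no choice of the heavy spectrum in the above range
can remove it.

\section{Effects of Planck-suppressed Operators}

Planck-suppressed K\"ahler terms are already included in Eq.~(\ref{sumrule}).
Holomorphic operators containing $\Sigma$ have three effects \cite{BPS,EEHNO}.
They split the octet and weak-triplet masses, $\hat M_8\neq\hat M_3$. They add a
tree-level term $s_a$ to $F_a$. Finally, they make the doublet couplings
$\hat h_u,\hat h_d,\hat h_e$ and the triplet couplings
$\hat h_{QQ},\hat h_{QL},\hat h_{UE},\hat h_{UD}$ differ from one another. We
assume that these matrices are non-singular, and that triplet exchange remains
the only source of $W_5$.

With $s=3s_2-2s_3-s_1$, the right-hand side of Eq.~(\ref{Fcomb}) gains
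$6\ln(\hat M_8/\hat M_3)+s$. By Appendix A, the numerators in
Eq.~(\ref{Ivalues}) become $|\det\hat h_{QQ}\det\hat h_{QL}|$ and
$|\det\hat h_{UE}\det\hat h_{UD}|$. The counting of the wave-function factors is
unchanged. The right-hand side of Eq.~(\ref{sumrule}) is thus multiplied by
\begin{equation}
\left(\frac{\hat M_3}{\hat M_8}\right)^{30}e^{-5s}\,
\frac{|\det\hat h_{QQ}\det\hat h_{QL}|^7\,|\det\hat h_u|^4\,|\det\hat h_e|^5}
{|\det\hat h_{UE}\det\hat h_{UD}|^{11}\,|\det\hat h_d|}.
\label{planck}
\end{equation}
This factor is computed at tree level and receives no radiative correction. A
violation of the sum rule would therefore be a direct measure of holomorphic
departures from the minimal model.

\section{Conclusions and Discussions}

We have extended the unification constraint of Ref.~\cite{HMY} to all orders of
perturbation theory. The mass which suppresses the dimension-five operators is
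given by Eq.~(\ref{Meffexact}), and the operators obey the sum rule
Eq.~(\ref{sumrule}). We have also obtained the two-loop matching of all three
gauge couplings. It supplies the GUT-scale ingredient that was missing in the
three-loop analysis of Ref.~\cite{MMSS}. Its effect on nucleon decay is given by
Eqs.~(\ref{rone})--(\ref{factors}), which can be applied to any existing
analysis of the renormalizable model.

Some limitations should be kept in mind. The two-loop matching was deduced from
the properties (i)--(iii) and one-loop integrals, and we have not evaluated the
two-loop diagrams directly. We have not made a new fit to the low-energy data,
and the numbers quoted are evaluations of our closed formulae. A complete
three-loop prediction also needs the two-loop electroweak thresholds at the SUSY
scale, which we have not computed. The uncertainties from $\alpha_3$, the
superpartner spectrum, the GUT phases, and the hadron matrix elements remain as
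before.

\appendix

\section{Flavor Invariants}

The operator $(Q_iQ_j)(Q_kL_l)$ is symmetric in $i,j$, and its part totally
symmetric in $i,j,k$ vanishes. The physical content of $C_L$ is thus carried by
three matrices $A^l$, from which we form $I_L$:
\begin{equation}
(A^l)^i{}_m=\varepsilon_{jkm}C_L^{ijkl},\qquad
I_L=-\tfrac16\,\varepsilon_{lnp}\Tr(A^lA^nA^p).
\end{equation}
Let invertible matrices $S_Q$ and $S_L$ act on the $Q$ and $L$ indices of $C_L$.
Under $S_Q$, $A^l\to(\det S_Q)\,S_QA^lS_Q^{-1}$, and $S_L$ acts on the label $l$.
Hence $I_L$ is multiplied by $(\det S_Q)^3\det S_L$. For
$C_L^{ijkl}=\delta^{ij}\delta^{kl}$ we have $(A^l)^i{}_m=\varepsilon_{ilm}$ and
$\Tr(A^lA^nA^p)=-\varepsilon_{lnp}$, so that $I_L=1$. Any non-singular symmetric
matrix $p$ can be written as $S_QS_Q^T$, and any non-singular $q$ then as
$S_QS_L^T$. Therefore
\begin{equation}
C_L^{ijkl}=p^{ij}q^{kl}/M\quad\Longrightarrow\quad I_L=\det p\,\det q/M^3 .
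\end{equation}

The operator $(U_iE_j)(U_kD_l)$ is antisymmetric in $i,k$. We define
\begin{equation}
B_m^{jl}=\varepsilon_{ikm}C_R^{ijkl},\qquad
G^{qk}_{nl}=\varepsilon^{mpq}\varepsilon_{jab}\varepsilon_{lcd}
B_m^{ac}B_n^{bd}B_p^{jk},\qquad
I_R^2=\tfrac1{72}\,G^{qk}_{nl}G^{nl}_{qk}.
\end{equation}
Counting the $\varepsilon$ tensors shows that $I_R^2$ is multiplied by
$(\det S_U)^4(\det S_E)^2(\det S_D)^2$ under a change of basis. For
$C_R^{ijkl}=\delta^{ij}\delta^{kl}$ we have $B_m^{jl}=\varepsilon_{jlm}$, and
\begin{equation}
\varepsilon_{jab}\varepsilon_{lcd}B_m^{ac}B_n^{bd}
=\delta_{mj}\delta_{nl}+\delta_{nj}\delta_{ml},\qquad
G^{qk}_{nl}=\delta_{qn}\delta_{kl}-3\delta_{qk}\delta_{nl}.
\end{equation}
The last contraction gives $9-18+81=72$, so that $I_R^2=1$. Choosing $S_U=1$,
$S_E=p^T$, and $S_D=q^T$, we find
\begin{equation}
C_R^{ijkl}=p^{ij}q^{kl}/M\quad\Longrightarrow\quad
I_R^2=(\det p\,\det q/M^3)^2
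\end{equation}
for any $p$ and $q$. Applying these results to Eq.~(\ref{Chat}), and passing to
canonical fields with $S_i=N_i^T$, we obtain Eq.~(\ref{Ivalues}).

\section{Renormalization Factors}

In the supersymmetric Landau gauge, the one-loop K\"ahler potential is
\cite{Brignole}
\begin{equation}
K^{(1)}=\int\frac{d^dp}{(2\pi)^d}\frac1{p^2}\left[
\frac12\Tr\ln\Big(1+\frac{m^\dagger m}{p^2}\Big)
-\Tr\ln\Big(1+\frac{m_V^2}{p^2}\Big)\right],
\label{K1}
\end{equation}
where $m$ is the matrix of second derivatives of $W$, and
$(m_V^2)_{ab}=g_5^2\Phi^\dagger\{T^a,T^b\}\Phi$. We expand to second order in a
light field. Loops containing only light fields also occur in the MSSM, and
cancel in the matching. Each remaining loop has one heavy mass $M_x$, because the
Goldstone multiplets are massless in this gauge. After $\DR$ subtraction it gives
\begin{equation}
16\pi^2\int\frac{d^dp}{(2\pi)^d}\frac1{p^2(p^2+M_x^2)}\ \longrightarrow\
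B_x\equiv1+\ell_x .
\end{equation}
The vector loop contributes $-2c\,g_5^2B_V$ to $16\pi^2z_i$, with $c$ given in
Table~\ref{tab}. For the matter fields, the chiral loops contain the triplet, and
their coefficients count the color and isospin states in the couplings $QQH_C$,
$QL\overline H_C$, $UEH_C$, and $UD\overline H_C$. A doublet couples to the
triplet and a Goldstone multiplet, to the weak triplet, and to the singlet, with
weights $\frac32|\lambda|^2$, $\frac34|\lambda|^2$, and $\frac3{20}|\lambda|^2$.
Thus
\begin{align}
16\pi^2z_Q&=(2h^\dagger h+\bar h^*\bar h^T)B_C-3g_5^2B_V,&
16\pi^2z_D&=2\bar h^\dagger\bar h\,B_C-2g_5^2B_V,\nonumber\\
16\pi^2z_U&=(h^\dagger h+2\bar h^*\bar h^T)B_C-4g_5^2B_V,&
16\pi^2z_L&=3\bar h^\dagger\bar h\,B_C-3g_5^2B_V,\label{z}\\
16\pi^2z_E&=3h^\dagger h\,B_C-6g_5^2B_V,&
16\pi^2z_{H_{u,d}}&=|\lambda|^2B_H-3g_5^2B_V.\nonumber
\end{align}
Here $B_H=\frac32B_C+\frac34B_\Sigma+\frac3{20}(B_\Sigma+\ln25)$, which is
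Eq.~(\ref{BH}). The matter entries agree with the Feynman-gauge results of
Ref.~\cite{Wright}, with one exception.\footnote{Eq.~(3.7) of the arXiv version
of Ref.~\cite{Wright} has $-2$ for the gauge coefficient of $U$. The Casimir
gives $-4$, and this value is required by the first check in Appendix C.}
Eq.~(\ref{rone}) follows from $\ln r_U=(z_Q-z_U)/2$ and its analogues. Summing
over the three families and the two doublets gives
\begin{align}
S_1&=\left(\tfrac{14}5t_u+3t_d\right)B_C-27g_5^2B_V+\tfrac35|\lambda|^2B_H,
\nonumber\\
S_2&=(3t_u+3t_d)B_C-21g_5^2B_V+|\lambda|^2B_H,\\
S_3&=\left(\tfrac52t_u+3t_d\right)B_C-18g_5^2B_V.\nonumber
\end{align}

The one-loop anomalous dimensions of the unified theory are
\begin{align}
16\pi^2\Tr\gamma_\psi&=3t_u+2t_d-\tfrac{108}5g_5^2,&
16\pi^2\gamma_H&=3t_u+\tfrac{12}5|\lambda|^2-\tfrac{24}5g_5^2,\nonumber\\
16\pi^2\Tr\gamma_\phi&=4t_d-\tfrac{72}5g_5^2,&
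16\pi^2\gamma_{\overline H}&=4t_d+\tfrac{12}5|\lambda|^2-\tfrac{24}5g_5^2,
\label{gammas}\\
16\pi^2\gamma_\Sigma&=\tfrac12|\lambda|^2+\tfrac{21}{40}|f|^2-10g_5^2.\nonumber
\end{align}
The indices are $3/2$ for $\psi$, $5$ for $\Sigma$, and $1/2$ for the others.
Eq.~(\ref{Delta}) then gives
\begin{equation}
\kappa_5=-\tfrac{397}5g_5^2+6t_u+7t_d+\tfrac{49}{10}|\lambda|^2
+\tfrac{21}8|f|^2 .
\end{equation}
The standard two-loop coefficients of the MSSM give
\begin{align}
\kappa_1&=-\tfrac{199}{50}g_1^2-\tfrac{27}{10}g_2^2-\tfrac{44}5g_3^2
 +\tfrac{13}5\tau_u+\tfrac75\tau_d+\tfrac95\tau_e,\nonumber\\
\kappa_2&=-\tfrac9{10}g_1^2-\tfrac{25}2g_2^2-12g_3^2+3\tau_u+3\tau_d+\tau_e,\\
\kappa_3&=-\tfrac{11}{10}g_1^2-\tfrac92g_2^2-7g_3^2+2\tau_u+2\tau_d.\nonumber
\end{align}
In $R_a$ we may set $g_a=g_5$, $\tau_u=t_u$, and $\tau_d=\tau_e=t_d$. This yields
Eqs.~(\ref{R1})--(\ref{R3}).

\section{Checks of the Two-loop Matching}

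First, the two sides of Eq.~(\ref{twoloop}) must have the same dependence on
$\mu$. The logarithmic derivatives of $\MC$, $M_\Sigma$, and $M_V$ are
$\gamma_H+\gamma_{\overline H}$, $2\gamma_\Sigma$, and
$-3g_5^2/16\pi^2-\gamma_\Sigma$. At two-loop order the requirement is
$2\kappa_5+\dot L_a+dR_a/d\ln\mu=2\kappa_a$, where $\dot L_a$ is $16\pi^2$ times
the derivative of $L_a$ through the running masses. For $a=3$,
\begin{align}
2\kappa_5+\dot L_3&=-\tfrac{306}5g_5^2+9t_u+10t_d,\nonumber\\
dR_3/d\ln\mu&=36g_5^2-5t_u-6t_d ,
\end{align}
and the sum is $-\frac{126}5g_5^2+4t_u+4t_d=2\kappa_3$. For $a=1$ and $a=2$ the
sums are $-\frac{774}{25}g_5^2+\frac{26}5t_u+\frac{32}5t_d$ and
$-\frac{254}5g_5^2+6t_u+8t_d$, as required.

Second, we test Eq.~(\ref{Delta}) for the product group. Differentiating
Eq.~(\ref{anomaly}), we find that the coefficient of $g_a^3/(16\pi^2)^3$ in the
$\beta$ function is
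\begin{equation}
-2(16\pi^2)^2\sum_iT_a^i\,\Tr\gamma_i^{(2)}
+8\pi^2\frac{d\kappa_a}{d\ln\mu}-4C_ag_a^2\kappa_a .
\end{equation}
For $a=3$, the coefficient of $g_3^4$ is $\frac{32}3+21+84=\frac{347}3$, that of
$g_2^4$ is $-\frac{45}2-\frac92=-27$, and that of $y_t^4$ is $18+12=30$. These
are the three-loop $\DR$ values \cite{FJJ}.

Third, we test the constant terms associated with the heavy vector multiplets.
Consider the pure $N=2$ $SU(5)$ theory with the same $\langle\Sigma\rangle$, whose
matching is known to be one-loop exact. All $\kappa$'s vanish there, and
$L_a=-(5-C_a)\ell_V$. Eq.~(\ref{K1}) gives
$16\pi^2K^{(1)}=\Tr m_V^2\,[\ln(m_V^2/\mu^2)-2]$. The light adjoint fields shift
the vector masses linearly, and differentiating twice we find
$16\pi^2z=-2g_5^2(5-C_a)\ell_V$, with no constant. Hence
$S_a=-2g_5^2C_a(5-C_a)\ell_V=2C_ag_5^2L_a$, and $R_a=0$ as it should be.

\begin{thebibliography}{99}
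\bibitem{DGS} S.~Dimopoulos and H.~Georgi, Nucl.\ Phys.\ B193 (1981) 150;
N.~Sakai, Z.\ Phys.\ C11 (1981) 153.
\bibitem{SYW} N.~Sakai and T.~Yanagida, Nucl.\ Phys.\ B197 (1982) 533;
S.~Weinberg, Phys.\ Rev.\ D26 (1982) 287.
\bibitem{HMY} J.~Hisano, H.~Murayama, and T.~Yanagida, Phys.\ Rev.\ Lett.\ 69
(1992) 1014; Nucl.\ Phys.\ B402 (1993) 46.
\bibitem{MP} H.~Murayama and A.~Pierce, Phys.\ Rev.\ D65 (2002) 055009.
\bibitem{GN} T.~Goto and T.~Nihei, Phys.\ Rev.\ D59 (1999) 115009.
\bibitem{HKN} J.~Hisano, T.~Kuwahara, and N.~Nagata, arXiv:1304.0343;
J.~Hisano, D.~Kobayashi, T.~Kuwahara, and N.~Nagata, JHEP 07 (2013) 038.
\bibitem{BPS} B.~Bajc, P.~Fileviez P\'erez, and G.~Senjanovi\'c,
hep-ph/0210374; D.~Emmanuel-Costa and S.~Wiesenfeldt, Nucl.\ Phys.\ B661 (2003)
62.
\bibitem{EEHNO} J.~Ellis, J.~L.~Evans, S.~Hor, N.~Nagata, and K.~A.~Olive,
arXiv:2603.22418.
\bibitem{MMSS} W.~Martens, L.~Mihaila, J.~Salomon, and M.~Steinhauser,
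arXiv:1008.3070.
\bibitem{Martens} W.~Martens, JHEP 01 (2011) 104.
\bibitem{Shifman} M.~Shifman, Int.\ J.\ Mod.\ Phys.\ A11 (1996) 5761.
\bibitem{AGR} G.~Amelino-Camelia, D.~Ghilencea, and G.~G.~Ross, hep-ph/9804437.
\bibitem{DH} I.~Donkin and A.~Hebecker, arXiv:1007.3990.
\bibitem{AGLR} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty, and R.~Rattazzi,
Phys.\ Rev.\ D58 (1998) 115005.
\bibitem{Wright} B.~D.~Wright, hep-ph/9404217.
\bibitem{RS} D.~Rystsov and K.~Stepanyantz, arXiv:2410.10107.
\bibitem{BB} K.~S.~Babu and S.~M.~Barr, Phys.\ Rev.\ D48 (1993) 5354;
V.~Lucas and S.~Raby, Phys.\ Rev.\ D54 (1996) 2261.
\bibitem{NR} M.~T.~Grisaru, W.~Siegel, and M.~Ro\v cek, Nucl.\ Phys.\ B159
(1979) 429; N.~Seiberg, Phys.\ Lett.\ B318 (1993) 469.
\bibitem{SV} M.~A.~Shifman and A.~I.~Vainshtein, Nucl.\ Phys.\ B277 (1986) 456.
\bibitem{KL} V.~Kaplunovsky and J.~Louis, Nucl.\ Phys.\ B422 (1994) 57.
\bibitem{AHM} N.~Arkani-Hamed and H.~Murayama, JHEP 06 (2000) 030.
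\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein, and
V.~I.~Zakharov, Nucl.\ Phys.\ B229 (1983) 381.
\bibitem{JJN} I.~Jack, D.~R.~T.~Jones, and C.~G.~North, hep-ph/9609325.
\bibitem{FJJ} P.~M.~Ferreira, I.~Jack, and D.~R.~T.~Jones, Phys.\ Lett.\ B387
(1996) 80.
\bibitem{AGK} C.~S.~Aulakh, I.~Garg, and C.~K.~Khosa, Nucl.\ Phys.\ B882 (2014)
397.
\bibitem{Brignole} A.~Brignole, Nucl.\ Phys.\ B579 (2000) 101.
\end{thebibliography}

\end{document}
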